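# Electroweak monopoles with a non-linear hypercharge: an exact stability criterion and the least energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which non-linear extensions of the hypercharge sector admit a stable Cho–Maison monopole. For every Higgs mass and mixing angle, the monopole is linearly stable if and only if the hypermagnetic energy density is a convex function of the field strength. The proof is analytic and covers all angular momenta. It establishes the stability of the Born–Infeld monopole for every value of the non-linearity scale, and shows that the logarithmic and exponential monopoles have infinitely many negative modes. We modify these two models to obtain stable monopoles lighter than the Born–Infeld one. Finally, we show that the least energy in the monopole sector depends only on the convex envelope of the energy density. For the unmodified logarithmic and exponential models it is independent of the non-linearity scale and lies between 2.37 and 4.30 TeV.

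## I. Introduction

Dirac's point monopole [1] leaves the mass of the particle undetermined, whereas the soliton of 't Hooft and Polyakov [2] has a calculable one. The electroweak monopole of Cho and Maison [3], whose existence was proved by Yang [4], has features of both. Its $SU(2)_L$ and Higgs fields carry finite energy, but its hypercharge field is that of a point source.

The divergence can be removed with a Higgs-dependent permittivity [5] or with a Born–Infeld hypercharge Lagrangian [6]. De Fabritiis and Helayël-Neto [7] showed that the spherical solution survives in a large class of non-linear theories. For logarithmic and exponential Lagrangians they found masses of 8.7 and 7.9 TeV, below the Born–Infeld value, and within the spherical *ansatz* they gave lower bounds of 7.6 and 6.8 TeV.

These energies are particle masses only if the solutions are stable. For the Maxwell hypercharge term, Gervalle and Volkov [8] checked numerically that there are no negative modes with angular momentum $j\le3$. For the Born–Infeld term, a study of the internal forces was inconclusive [9]. Mavromatos and Sarkar [10] then set up the fluctuation problem and argued that stability should persist, while stating that they had not proved it.

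Here we settle the question for the whole class of Ref. [7]. The obstacle is that a finite-energy hypercharge theory becomes very soft near the origin, so it is not a small deformation of Maxwell theory there. We therefore prove that the $SU(2)_L$ and Higgs fields are stable with no help from either the hypercharge kinetic term or the $Z$ mass term. This is the main new step. The converse, that non-convexity causes an instability, is the angular gradient instability known in non-linear electrodynamics [11,12].

Section II describes the spherical solution and derives the inequalities we need. Section III proves the criterion, and Section IV applies it to specific models. Section V treats the least energy without spherical symmetry, and Section VI contains our conclusions.

## II. The spherical electroweak monopole

Consider the Lagrangian

$$\mathcal L=|D_\mu H|^2-\frac\lambda2\Big(H^\dagger H-\frac{v^2}2\Big)^2-\frac14F^a_{\mu\nu}F_a^{\mu\nu}+\mathcal L_Y(\mathcal F,\mathcal G^2),\tag{1}$$

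with $\lambda>0$, $\mathcal F=\frac14B_{\mu\nu}B^{\mu\nu}$ and $\mathcal G=\frac14B_{\mu\nu}\tilde B^{\mu\nu}$. A hypermagnetic field $\mathbf B$ of strength $b$ has energy density $\varepsilon(b)=-\mathcal L_Y(b^2/2,0)$. We assume that $\varepsilon$ is continuous and non-negative, vanishes at $b=0$, and is $C^2$ for $b>0$.

In the unitary gauge, write $H=(0,vs/\sqrt2)^T$ and define the forms

$$w=g(A^1+iA^2),\qquad a=gA^3,\qquad Z=a-g'B,$$
$$Dw=dw+ia\wedge w,\qquad G=da+\operatorname{Re}w\wedge\operatorname{Im}w .$$

Put $m_W=gv/2$ and $\kappa=m_H^2/m_W^2=4\lambda/g^2$. The energy of a static magnetic configuration is

$$E=\frac{m_W}{g^2}\Big(\mathcal E+\frac12\int s^2|Z|^2\Big)+\int\varepsilon(|\mathbf B|)\,d^3x,\tag{2}$$

$$\mathcal E=\int\Big[2|\nabla s|^2+\frac\kappa2(1-s^2)^2+\frac{s^2}2|w|^2+\frac12|Dw|^2+\frac12|G|^2\Big].\tag{3}$$

Inside the parentheses in (2), lengths are measured in units of $1/m_W$, and $r=m_W|x|$. The functional $\mathcal E$ does not contain the hypercharge field.

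The Cho–Maison *ansatz* is

$$s=s(r),\qquad w=f(r)\,ie^{i\varphi}(d\theta+i\sin\theta\,d\varphi),\qquad a=g'B=-(1-\cos\theta)\,d\varphi .\tag{4}$$

It has $Z=0$ and $|\mathbf B|=b_0=1/(g'|x|^2)$. Its energy is $E_1+E_Y[\varepsilon]$, where $E_1=(2\pi v/g)\,I$ and

$$I=\int_0^\infty\Big[f'^2+\frac{(1-f^2)^2}{2r^2}+s^2f^2+2r^2s'^2+\frac\kappa2r^2(1-s^2)^2\Big]dr,\tag{5}$$

$$E_Y[\varepsilon]=\frac{2\pi}{g'^{3/2}}\int_0^\infty\varepsilon(b)\,b^{-5/2}\,db .\tag{6}$$

The hypercharge equation holds for every $\varepsilon$, because $\varepsilon'(b_0)\hat x$ is curl-free. With $h=(1-f^2)/r^2$, the remaining equations are

$$f''=(s^2-h)f,\qquad 2(r^2s')'=f^2s-\kappa r^2s(1-s^2).\tag{7}$$

### A. Monotonicity of the profiles

We take the monopole to be a minimizer of $I$. Replacing $f,s$ by $\min(|f|,1),\min(|s|,1)$ does not increase $I$. A minimizing sequence is then bounded in $H^1_{\rm loc}(0,\infty)$, and lower semicontinuity gives a minimizer with $0\le f,s\le1$.

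Finiteness of $I$ forces $f(0)=1$, $s(\infty)=1$ and $f(\infty)=0$. Uniqueness for the initial value problem (7) excludes interior zeros of $f$ and $s$. The sign of the second derivative excludes interior maxima equal to 1. Hence $0<f,s<1$.

The second-order term of $I$ under $(s,f)\to(s+\eta,f+\phi)$ is

$$Q_0=\int\Big\{2r^2\eta'^2+\big[f^2+\kappa r^2(3s^2-1)\big]\eta^2+4sf\eta\phi+\phi'^2+\Big(s^2-h+\frac{2f^2}{r^2}\Big)\phi^2\Big\}dr,\tag{8}$$

and it is non-negative by minimality. In the variables $(\eta,-\phi)$, its operator $L$ has negative off-diagonal entries $-2sf$. Differentiating (7) with respect to a dilation gives

$$LX=R,\qquad X=(rs',-rf'),\qquad R=\big(2\kappa r^2s(1-s^2),\,2s^2f\big)>0 .\tag{9}$$

Let $X^-=\max(-X,0)$ componentwise. Let $\zeta$ be a cutoff equal to 1 on $[\delta,1/\delta]$, with $|\zeta'|\le \mathrm{const}/r$. Testing (9) with $\zeta^2X^-$ and using the sign of the off-diagonal entries, we find

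$$0\le Q_0(\zeta X^-)\le-\int\zeta^2R\cdot X^-\,dr+\int r^2\zeta'^2(2r^2s'^2+f'^2)\,dr .$$

The last integral tends to zero with $\delta$, since $I$ is finite. Thus $X\ge0$. A zero of either component would be a minimum, contradicting (9). Therefore

$$s'>0,\qquad f'<0 .$$

Also $s(0)=0$, since otherwise (7) would give $s'\ge \mathrm{const}/r$ near the origin. The stability proof uses only (7), these ranges and monotonicities, and $f(0)=1$.

### B. Three inequalities

Define $q=-f'/f>0$ and $k=s^2-q^2$. The first equation in (7) becomes

$$q'=h-k .\tag{10}$$

We first show that $k>0$. The functions $y=q-s$ and $\Gamma=1-f^2-r^2s'$ obey

$$y'=(q+s)y+\frac\Gamma{r^2},\qquad \Gamma'=f^2\Big(2q-\frac s2\Big)+\frac\kappa2r^2s(1-s^2).$$

In particular, $\Gamma'>0$ wherever $y\ge0$. Suppose that $y(r_0)\ge0$.

- If $\Gamma(r_0)\ge0$, both functions are positive for all $r>r_0$. Then $y'\ge y^2$, so $y$ blows up at a finite radius. This is impossible because $f>0$.
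- If $\Gamma(r_0)<0$, the inequalities $y>0$ and $\Gamma\le\Gamma(r_0)$ persist for all $r<r_0$. Then $r^2s'\ge|\Gamma(r_0)|$ near the origin, which contradicts $s>0$.

Hence $q<s$ everywhere.

Next, $\nu=(1-f)/r^2$ satisfies

$$r^{-2}(r^4\nu')'=-(2-f-f^2)\nu-s^2f<0 .$$

If $\nu'\ge0$ at some point, then $r^4\nu'$ is bounded below by a positive constant near the origin, and $\nu\to-\infty$ there. So $\nu$ decreases, and so does $h=(1+f)\nu$.

It follows from (10) that $q''=2qq'+h'-2ss'<2qq'$. If $q'\le0$ at some point, $q$ is decreasing and concave from there on and eventually becomes negative. Hence $q'>0$. Finally, $1-f^2=\int_0^r2qf^2\le2rq$. Altogether,

$$0<q<s,\qquad 0<k<h,\qquad h\le\frac{2q}r .\tag{11}$$

## III. A stability criterion for the monopole

### A. The second variation

We consider arbitrary smooth perturbations with compact support in $\mathbb R^3\setminus\{0\}$, and write $\delta^2E$ for the second-order term of the energy. We call the monopole *linearly stable* if $\delta^2E\ge0$ for all of them. The inequality then extends to their closure in the energy norm.

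Since $Z=0$ on the background, (2) gives

$$\delta^2E=\frac{m_W}{g^2}\Big(Q+\frac12\int s^2|\delta Z|^2\Big)+\frac12\int\Big[\varepsilon''(b_0)\,\delta B_\parallel^2+\frac{\varepsilon'(b_0)}{b_0}|\delta\mathbf B_\perp|^2\Big]d^3x .\tag{12}$$

Here $Q$ is the second-order term of $\mathcal E$, and $\delta B_\parallel$, $\delta\mathbf B_\perp$ are the radial and tangential parts of $\delta\mathbf B$. We shall prove that $Q$ is positive.

The form $e=ie^{i\varphi}(d\theta+i\sin\theta\,d\varphi)$ satisfies $de+ia\wedge e=0$ on the background. It therefore identifies the charged line bundle with the tangent bundle of the unit sphere, and $d+ia$ with the Levi-Civita connection $\nabla$. Multiplication by $i$ becomes the rotation $J$ by $90^\circ$. The angular part of $w$ is then a $2\times2$ matrix, equal to $f\mathbb 1$ on the background.

Because $s>0$, every perturbation can be put in the unitary gauge. Because $f>0$, the remaining $U(1)$ freedom removes the antisymmetric part of this matrix. The general perturbation is thus

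$$\delta s=\eta,\qquad\delta w=\phi\,\mathbb 1+\chi+\psi\,dr,\qquad\delta a=\alpha\,dr-Ju,\tag{13}$$

where $\chi$ is symmetric and traceless, and $\psi,u$ are tangent vectors.

Let $e_1,e_2$ be an orthonormal frame on the unit sphere. The non-zero background curvatures are $(Dw)_{ri}=f'e_i$ and $G_{12}=-r^2h$. Their first variations are

$$\begin{aligned}\delta(Dw)_{ri}&=(\phi'\mathbb 1+\chi'-\nabla\psi+\alpha fJ)\,e_i, &\qquad \delta(Dw)_{12}&=J(\nabla\phi-\operatorname{div}\chi+fu),\\ \delta G_{ri}&=-[J(u'-f\psi-J\nabla\alpha)]_i, & \delta G_{12}&=2f\phi-\operatorname{div}u .\end{aligned}$$

The second-order parts of the curvatures, paired with the background, contribute $f'u\cdot\psi-h(\phi^2-\frac12|\chi|^2)$. Consequently

$$\begin{aligned}Q=\int dr\,d\Omega\,\Big\{&2r^2\eta'^2+2|\nabla\eta|^2+\big[f^2+\kappa r^2(3s^2-1)\big]\eta^2+4sf\eta\phi\\&+(s^2-h)\phi^2+\tfrac12(s^2+h)|\chi|^2+\tfrac12r^2s^2|\psi|^2+f'u\cdot\psi\\&+\tfrac12|\phi'\mathbb 1+\chi'-\nabla\psi+\alpha fJ|^2+\tfrac1{2r^2}|\nabla\phi-\operatorname{div}\chi+fu|^2\\&+\tfrac12|u'-f\psi-J\nabla\alpha|^2+\tfrac1{2r^2}(2f\phi-\operatorname{div}u)^2\Big\}.\end{aligned}\tag{14}$$

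Set $\eta=st$. Integrating by parts and using (7) and (10), we can also write

$$\begin{aligned}Q=\int dr\,d\Omega\,\Big\{&2r^2s^2t'^2+2|\nabla\eta|^2+2\kappa r^2s^2\eta^2+4sf\eta\phi+k\big(|\chi|^2+\tfrac12r^2|\psi|^2\big)\\&+\tfrac12|\phi'\mathbb 1+\chi'-\nabla\psi+\alpha fJ+q(\phi\mathbb 1-\chi)|^2\\&+\tfrac1{2r^2}|\nabla\phi-\operatorname{div}\chi+fu-r^2q\psi|^2\\&+\tfrac12|u'-f\psi-J\nabla\alpha|^2+\tfrac1{2r^2}(2f\phi-\operatorname{div}u)^2\Big\}.\end{aligned}\tag{15}$$

Indeed, the terms $\pm q\,\psi\cdot(\nabla\phi-\operatorname{div}\chi)$ from the two shifted squares cancel. The remaining coefficients match (14) because $q^2-q'=s^2-h$. Since $k>0$, the only term of indefinite sign in (15) is $4sf\eta\phi$.

Let $Y$ be a real normalized spherical harmonic with $-\Delta Y=2NY$, where $N=j(j+1)/2$. Let $S$ be the traceless part of $\nabla\nabla Y$. Then

$$\nabla\nabla Y=S-NY\mathbb 1,\qquad\operatorname{div}S=(1-N)\nabla Y,\qquad\int|\nabla Y|^2=2N,\qquad\int|S|^2=2N(N-1).$$

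The perturbations split into two families, which are orthogonal in every term of (15).

One family has $\alpha\propto Y$, $\psi,u\propto J\nabla Y$, $\chi\propto JS$ and $\eta=\phi=0$. On it, (15) is a sum of squares. It vanishes only if $\chi=\psi=0$, which then forces $\alpha=u=0$.

The other family has $\alpha=0$ and

$$\eta=\eta(r)Y,\qquad\phi=\phi(r)Y,\qquad\psi=\frac{P(r)}N\nabla Y,\qquad u=\frac{U(r)}N\nabla Y,\qquad\chi=\frac{C(r)}NS .\tag{16}$$

The amplitude $C$ is absent for $j=1$, and $C,P,U$ are absent for $j=0$. We denote the resulting radial form by $Q_j$.

### B. The sector $j=0$

Here $Q_0$ is the form (8). Writing $(\eta,-\phi)=(X_1t_1,X_2t_2)$ and using (9), we obtain

$$Q_0=\int\big[2r^2X_1^2t_1'^2+X_2^2t_2'^2+2sfX_1X_2(t_1-t_2)^2+R_1X_1t_1^2+R_2X_2t_2^2\big]dr .$$

This is strictly positive for every non-zero perturbation.

### C. The sector $j=1$

Equation (14) reduces to

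$$\begin{aligned}Q_1=\int\Big\{&2r^2\eta'^2+\big[4+f^2+\kappa r^2(3s^2-1)\big]\eta^2+4sf\eta\phi+(s^2-h)\phi^2+r^2s^2P^2+2f'UP\\&+(\phi'+P)^2+(U'-fP)^2+\frac{(\phi+fU)^2+2(f\phi+U)^2}{r^2}\Big\}dr .\end{aligned}\tag{17}$$

We factor out the translation mode, an idea used for vortices by Gustafson and Sigal [13]. In our gauge this mode is

$$(\eta_0,\phi_0,U_0,P_0)=\Big(s',\ f'-\frac fr,\ \frac1r,\ -\frac f{r^2}\Big),\tag{18}$$

and none of its components vanishes. It satisfies

$$\phi_0'+P_0=f''-\frac{f'}r,\qquad U_0'-fP_0=-h,\qquad\phi_0+fU_0=f',\qquad f\phi_0+U_0=-\frac{r^2h'}2 .$$

With these relations, the Euler–Lagrange equations of (17) are easily checked. The $\eta$ and $\phi$ equations are the derivatives of (7), the $P$ equation is the first equation of (7), and the $U$ equation is an identity.

Write $(\eta,\phi,U,P)=(\eta_0t_1,\phi_0t_2,U_0t_3,P_0t_4)$. The bilinear form of $Q_1$ vanishes between (18) and the compactly supported vector $(\eta_0t_1^2,\phi_0t_2^2,U_0t_3^2,P_0t_4^2)$. Subtracting this zero from (17) term by term gives

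$$\begin{aligned}Q_1=\int\Big\{&2r^2s'^2t_1'^2+2ss'f^2\Big(q+\frac1r\Big)(t_1-t_2)^2+\big[\phi_0t_2'+P_0(t_4-t_2)\big]^2\\&+\big[U_0t_3'-fP_0(t_4-t_3)\big]^2+\frac{f^2}{r^2}\,\mathcal T\Big\}dr,\end{aligned}\tag{19}$$

where, with $D=h-q/r$,

$$\mathcal T=3\Big(\frac qr+\frac1{r^2}\Big)(t_2-t_3)^2+(s^2-D)(t_2-t_4)^2+D(t_3-t_4)^2 .$$

The last coefficient can be negative. However, completing a square gives

$$\mathcal T=\Big[s(t_3-t_4)+\Big(s-\frac Ds\Big)(t_2-t_3)\Big]^2+\Big(h+\frac{2q}r+\frac3{r^2}-\frac{D^2}{s^2}\Big)(t_2-t_3)^2 .$$

By (11), $|D|\le q/r<s/r$, so the coefficient of the last square exceeds $2/r^2$. Thus $Q_1\ge0$. Equality requires all the $t_i$ to equal one constant, which is zero by compact support.

### D. The sectors $j\ge2$

Now $N\ge3$. Define

$$T_1=\phi'+q\phi+P,\qquad T_2=C'-qC-P,\qquad T_3=N\phi+(N-1)C+fU-r^2qP,$$
$$T_4=U'-fP,\qquad\gamma=f\phi+U .$$

Equation (15) becomes

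$$\begin{aligned}Q_j=\int\Big\{&2r^2s^2t'^2+(4N+2\kappa r^2s^2)s^2t^2+4s^2ft\phi\\&+T_1^2+\frac{N-1}NT_2^2+\frac{T_3^2}{Nr^2}+\frac{T_4^2}N+\frac{2\gamma^2}{r^2}+\frac kN\big[2(N-1)C^2+r^2P^2\big]\Big\}dr .\end{aligned}\tag{20}$$

The definitions give two expressions for $\phi$:

$$2qf\phi=fT_1+T_4-\gamma',\qquad (N-f^2)\phi=T_3-(N-1)C-f\gamma+r^2qP .$$

We split $s^2=q^2+k$ in the indefinite term and use one expression for each part. With $m=2f/(N-f^2)$,

$$4s^2ft\phi=2qt\,(fT_1+T_4-\gamma')+2mkt\,\big[T_3-(N-1)C-f\gamma+r^2qP\big].$$

Integrate the $\gamma'$ term by parts. Then apply $cx^2+2xy\ge-y^2/c$ to each of $T_1,T_4,T_3,\gamma,C,P$, with the weights $c$ appearing in (20). The result is

$$Q_j\ge\int\big[2r^2s^2t'^2+4Ns^2t^2-\Lambda\big]dr,$$

$$\Lambda=(N+f^2)q^2t^2+Nm^2k\Big(\frac{N-1}2+r^2s^2\Big)t^2+\frac{r^2}2\big[qt'+(q'-mfk)t\big]^2 .$$

We have $m\le2f/(N-1)\le1$, and (11) gives $r^2k\le1-f^2$. Therefore

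$$\frac{N(N-1)}2m^2\le\frac{2N}{N-1}\le3,\qquad Nm^2r^2k\le\frac{4Nf^2(1-f^2)}{(N-1)^2}\le\frac34 .$$

Since $q'$ and $k$ are positive with sum $h$, we also have $|q'-mfk|\le h\le2q/r$. It follows that

$$\Lambda\le r^2q^2t'^2+\Big[(N+5)q^2+3k+\frac34s^2\Big]t^2\le r^2s^2t'^2+\Big(N+\frac{23}4\Big)s^2t^2 .$$

Using $N\ge3$ once more,

$$Q_j\ge\int\Big[r^2s^2t'^2+\frac{13}4\eta^2\Big]dr .\tag{21}$$

If $Q_j=0$, then $\eta=0$, and (20) gives $C=P=T_3=\gamma=0$. Hence $\phi=U=0$ as well.

We conclude that $Q>0$ for every non-zero perturbation (13) and every $\kappa>0$.

### E. The criterion

If $\varepsilon$ is convex, then $\varepsilon''\ge0$. Also $\varepsilon'\ge0$, because $\varepsilon$ has its minimum at zero. Every term of (12) is then non-negative. If their sum vanishes, then $Q=0$ and $\delta Z=0$, so the perturbation vanishes in our gauge.

If $\varepsilon$ is not convex, then $\varepsilon''(b_0)<0$ in some spherical shell, since $b_0$ takes every positive value. Perturb only the hypercharge potential, by

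$$\delta B=\zeta(|x|,\theta)\cos(n\theta)\,d\varphi,$$

with $\zeta$ supported in this shell and away from the axis. As $n\to\infty$, the component $\delta B_\parallel$ is of order $n$, while $\delta\mathbf B_\perp$ and $\delta Z$ stay bounded. Thus $\delta^2E=-cn^2+O(n)$ with $c>0$. Disjoint supports give arbitrarily many independent negative directions.

We have proved the following.

**Theorem 1.** *Let $g,g',\lambda,v>0$ be arbitrary. If $\varepsilon$ is convex on $(0,\infty)$, then $\delta^2E>0$ for every smooth perturbation with compact support in $\mathbb R^3\setminus\{0\}$ that is not pure gauge. If $\varepsilon$ is not convex, then $\delta^2E$ is negative on an infinite-dimensional space of such perturbations.*

This also determines the linearized dynamics. Since $\mathcal L_Y$ is even in the electric field, the quadratic Lagrangian in the temporal gauge is a kinetic form minus $\delta^2E$, with no mixed terms. Suppose the kinetic form is positive. In the convex case all squared frequencies are then non-negative, with the finite-energy (Friedrichs) boundary condition at the origin. In the non-convex case the modes above have bounded kinetic norm, so the growth rates are unbounded.

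## IV. Stable and unstable extensions of $U(1)_Y$

The Maxwell density $\varepsilon=b^2/2$ is convex. Although $E_Y$ then diverges, (12) remains meaningful. The original Cho–Maison monopole is therefore linearly stable at all angular momenta, for every Higgs mass and mixing angle.

The three models of Ref. [7] depend on the single combination $\mathcal X=\mathcal F/\beta^2-\mathcal G^2/2\beta^4$. For any such Lagrangian, the hypercharge kinetic form is

$$\frac{\varepsilon'(b_0)}{2b_0}\Big[|\mathbf E|^2+\frac{(\mathbf E\cdot\mathbf B)^2}{\beta^2}\Big].$$

It is positive whenever $\varepsilon'>0$, as it is in all three cases. With $z=b/\beta$, Theorem 1 gives:

| Model | $\varepsilon/\beta^2$ | $\varepsilon''$ | Monopole |
|---|---|---|---|
| Logarithmic | $\log(1+z^2/2)$ | $(1-z^2/2)(1+z^2/2)^{-2}$ | unstable for every $\beta$ |
| Exponential | $1-e^{-z^2/2}$ | $(1-z^2)e^{-z^2/2}$ | unstable for every $\beta$ |
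| Born–Infeld | $\sqrt{1+z^2}-1$ | $(1+z^2)^{-3/2}$ | stable for every $\beta$ |

The last row proves the expectation of Ref. [10], with no restriction on $\beta$. The first two rows show that the 8.7 and 7.9 TeV solutions are saddle points.

Stable monopoles lighter than the Born–Infeld one can nevertheless be obtained. Keep the logarithmic or exponential density up to its inflection point, $b_*=\sqrt2\,\beta$ or $b_*=\beta$ respectively, and continue it along its tangent:

$$\hat\varepsilon(b)=\varepsilon(b_*)+\varepsilon'(b_*)(b-b_*),\qquad b>b_* .$$

The corresponding Lagrangian is unchanged for $\mathcal X\le b_*^2/2\beta^2$ and equals $-\hat\varepsilon(\beta\sqrt{2\mathcal X})$ above that value. Its weak-field expansion is unchanged, so the quartic light-by-light vertex still equals the Born–Infeld one [7].

The function $\hat\varepsilon$ is $C^2$, increasing and convex, so its monopole is stable. Every convex continuation lies above the tangent. Hence this is the lightest stable spherical monopole among all theories that agree with the original model for $b\le b_*$.

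Integrating (6) by parts gives $E_Y=\frac{4\pi}3g'^{-3/2}\int_0^\infty\varepsilon'(b)\,b^{-3/2}db$. For $g'=0.357$,

$$E_Y[\hat\varepsilon_{\rm Log}]=\frac{2^{1/4}\,4\pi\sqrt\beta}{3g'^{3/2}}\Big(1+2\int_0^1\frac{dy}{1+y^4}\Big)\approx63.8\sqrt\beta,$$

$$E_Y[\hat\varepsilon_{\rm Exp}]=\frac{8\pi\sqrt\beta}{3g'^{3/2}}\Big(e^{-1/2}+\int_0^1e^{-y^4/2}dy\Big)\approx59.7\sqrt\beta .$$

The Born–Infeld value is $72.8\sqrt\beta$. With the inputs of Ref. [7], $E_1\approx4.1$ TeV and $\sqrt\beta=90$ GeV, the three stable masses are 9.8 TeV (modified logarithmic), 9.5 TeV (modified exponential) and 10.7 TeV (Born–Infeld).

## V. Bounds for the energy without spherical symmetry

We now ask how far the energy can fall in the unstable models. Consider all static magnetic configurations that are smooth on $\mathbb R^3\setminus\{0\}$, have a bounded Higgs field, and carry the charges of (4). By this we mean that the hypercharge flux through spheres about the origin is $-4\pi/g'$, and that $\oint sG\to-4\pi$ on large spheres.

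Let $M[\varepsilon]$ be the infimum of their energies. Let $\varepsilon_c$ be the convex envelope of $\varepsilon$, that is, the largest convex function below it on $[0,\infty)$.

Clearly $M[\varepsilon]\ge M[\varepsilon_c]$. To prove the reverse inequality, we adapt the oscillation construction of relaxation theory [14]. Take a configuration of finite $\varepsilon_c$-energy. Near a point where $\mathbf B\ne0$, Darboux's theorem gives coordinates in which $dB=dy_1\wedge dy_2$.

The number $\varepsilon_c(b)$ is the infimum of the averages of $\varepsilon$ over distributions with mean $b$. Given $\delta>0$ and a sufficiently small chart, we can therefore choose a smooth function $\vartheta\ge0$, of period one and mean one, such that

$$\int_0^1\varepsilon\big(|\mathbf B|\vartheta(\tau)\big)d\tau\le\varepsilon_c(|\mathbf B|)+\delta$$

throughout the chart. Let $\Psi$ be a periodic primitive of $\vartheta-1$, and let $0\le\zeta\le1$ be a cutoff supported in the chart. Add $n^{-1}\zeta\,\Psi(ny_1)\,dy_2$ to the hypercharge potential.

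The potential, and hence the Higgs kinetic energy, changes by $O(1/n)$. The field strength becomes

$$\big[1-\zeta+\zeta\,\vartheta(ny_1)\big]\mathbf B+O(1/n).$$

Let $n\to\infty$ and then $\zeta\to1$ in measure. The hypercharge energy in the chart tends to at most $\int(\varepsilon_c+\delta)$.

In each dyadic shell about the origin, finitely many disjoint charts cover the set $\mathbf B\neq0$ up to arbitrarily small measure. We choose the errors in the shells to have an arbitrarily small sum. The new configuration is smooth away from the origin and has the same charges. This proves $M[\varepsilon]=M[\varepsilon_c]$. Evaluating the $\varepsilon_c$-energy on the spherical solution then gives $M[\varepsilon]\le E_1+E_Y[\varepsilon_c]$.

For a lower bound, note that $\varepsilon_c$ is convex and non-decreasing. Jensen's inequality on each sphere gives $\int\varepsilon(|\mathbf B|)\,d^3x\ge E_Y[\varepsilon_c]$.

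The remaining terms obey the Bogomol'nyi bound of Blaschke and Beneš [15], whose short proof we include. Let $\Phi$ be the locally Lipschitz adjoint field that equals $(0,0,s)$ in the unitary gauge, and let $F$ be the $SU(2)_L$ curvature in the units of (3). Since $|D\Phi|^2=|\nabla s|^2+s^2|w|^2$,

$$\mathcal E\ge\frac12\int\big(|D\Phi|^2+|F|^2\big)\ge\Big|\int d(\Phi\cdot F)\Big|=4\pi .$$

The inner boundary term vanishes along a sequence of radii, because $\Phi$ is bounded and $F\in L^2$.

Finally, we bound $E_1$ with the trial functions $s=1$ and $f=cr/\sinh cr$. Put $p=c\coth cr-1/r$. Then $f'=-pf$ and $p'=h$, so the first two terms in (5) equal $\frac12[p(1-f^2)]'$. Hence $I=c/2+\pi^2/(6c)$, whose minimum over $c$ is $\pi/\sqrt3$. Collecting these results:

**Theorem 2.** *For every $\varepsilon$ and all couplings, $M[\varepsilon]=M[\varepsilon_c]$, and*

$$\frac{2\pi v}g+E_Y[\varepsilon_c]\le M[\varepsilon]\le E_1+E_Y[\varepsilon_c],\qquad E_1\le\frac\pi{\sqrt3}\,\frac{2\pi v}g .\tag{22}$$

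In the logarithmic and exponential models, $\varepsilon(b)/b\to0$ at large $b$, so $\varepsilon_c=0$. Both models therefore have the same least energy $M[0]$, which does not depend on $\beta$. With $2\pi v/g\approx2.37$ TeV,

$$2.37\ {\rm TeV}\lesssim M_{\rm Log}=M_{\rm Exp}\lesssim4.30\ {\rm TeV}.\tag{23}$$

The entire hypercharge self-energy can be removed by concentrating the flux into thin layers. The bounds of 7.6 and 6.8 TeV in Ref. [7] thus do not extend beyond the spherical *ansatz*. Moreover, every configuration has strictly positive hypercharge energy, so the infimum is not attained. These two models have no monopole ground state.

## VI. Concluding Remarks

The stability of the electroweak monopole is decided by one property of the hypercharge Lagrangian. A stable spherical monopole of finite mass exists exactly when $\varepsilon$ is convex and the integral (6) converges. Its strong-field energy density must therefore grow at least linearly, and more slowly than $b^{3/2}$.

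The quantity $b\varepsilon''/\varepsilon'$ is the squared speed of one polarization travelling across a constant hypermagnetic field [11,12]. Consequently, every theory of the form (1) with healthy wave propagation in all such backgrounds has a linearly stable monopole.

Our stability result is linear. We have not shown that the spherical solution is the global minimizer in the convex finite-energy theories. If it is, the upper bound on $M[\varepsilon]$ in (22) is an equality for those theories. By (2), this would follow for all of them at once if the Cho–Maison fields minimize the single functional $\mathcal E$.
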